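\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ks}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}
\title[Nearly Optimal Scheme of Quantum Teleportation]{Nearly Optimal Scheme of Quantum Teleportation with Non-maximally Entangled States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite dimensional pure entangled state that permits complete teleportation, we construct a scheme whose classical communication is within six bits of the minimum over all protocols, two-way protocols included. The cost is an explicit function of the Schmidt coefficients.
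\end{abstract}
\maketitle

\section{Introduction}

A maximally entangled state teleports a $d$-level system with $d^{2}$ classical messages \cite{Ben}. Kossakowski and Ohya \cite{KO} obtained complete teleportation from non-maximally entangled states, but only after a renormalization that depends on Alice's outcome. With physical operations alone, a pure state with Schmidt weights $p_{1}\geq\dots\geq p_{n}>0$ permits complete teleportation iff $p_{1}\leq1/d$ \cite{Nie,MK,Gour}. Gour \cite{Gour} asked how much communication is then needed, and answered this in special cases.

We treat all such states. If $\ell$ is the number of largest weights, counted fractionally, that add up to $dp_{1}$, we show that the least number of messages satisfies
\[
d\ell\leq N_{\min}\leq d\ell+50d^{2}\leq51\,d\ell .
\]

\section{Basic Setting}

Let $d\geq2$. The input space $\Hs_{1}=\C^{d}$ has the orthonormal basis $e_{a}$ $(a\in\Z_{d})$, and $\Hs_{2}=\Hs_{3}=\C^{n}$ have the orthonormal basis $e_{k}$ $(k=1,\dots,n)$. We write $M_{n}$ for the $n\times n$ matrices and $e_{kl}=|e_{k}\rangle\langle e_{l}|$. Logarithms are to base $2$. Alice holds $\Hs_{1}\otimes\Hs_{2}$, Bob holds $\Hs_{3}$, and they share
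\[
\sigma=|\psi\rangle\langle\psi|,\qquad\psi=\sum_{k=1}^{n}\sqrt{p_{k}}\,e_{k}\otimes e_{k},\qquad p_{1}\geq\dots\geq p_{n}>0,\quad\sum_{k}p_{k}=1 .
\]
The \emph{Schmidt weights} of a bipartite vector, normalized or not, are the squares of its Schmidt coefficients.

\begin{definition}
Let $P(x)$, $x\geq0$, be the function with $P(k)=p_{1}+\dots+p_{k}$ for $k=0,\dots,n$ that is linear between integers and equals $1$ for $x\geq n$. If $dp_{1}\leq1$, put
\[
\ell:=\min\{x:P(x)=dp_{1}\}.
\]
\end{definition}

Since $P(x)\leq xp_{1}$, we have $d\leq\ell\leq n$.

\begin{definition}
Let $w=(w_{1},\dots,w_{n})$ have nonnegative entries, $\nu(w)$ of which are nonzero. We call $w$ admissible if $d\max_{k}w_{k}\leq\sum_{k}w_{k}$, and balanced if its indices can be divided into $d$ classes with equal sums.

A scaled isometry is an operator $V:\C^{d}\rightarrow\C^{n}$ with $V^{\ast}V$ a multiple of $I$. We denote by $c(w)$ the least number of scaled isometries $V_{\alpha}$ such that
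\begin{equation}
\sum_{\alpha}V_{\alpha}XV_{\alpha}^{\ast}=(\tr X)\diag(w)\qquad(X\in M_{d}),\label{dec}
\end{equation}
with $c(w)=\infty$ if there is no such family.
\end{definition}

Clearly $c(tw)=c(w)$ for $t>0$, and $c(w+w')\leq c(w)+c(w')$. Taking $X=I$ in (\ref{dec}) shows that the $k$-th row of every $V_{\alpha}$ vanishes when $w_{k}=0$.

We use three standard facts.

(F1) If $\chi$ has Schmidt rank at most $N$, then $|\langle\chi,\Psi\rangle|^{2}$ is at most $\Vert\chi\Vert^{2}$ times the sum of the $N$ largest Schmidt weights of $\Psi$. This follows from Ky Fan's maximum principle.

(F2) (Gale \cite{Gale}) Let $b$ be a real function with sum zero on the vertices of a finite directed multigraph. Suppose that for every vertex set $S$ the number of arcs leaving $S$ is at least $\sum_{a\in S}b(a)$. Then there is a function $\theta$ from the arcs to $[0,1]$ whose outflow minus inflow at each vertex $a$ is $b(a)$.

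(F3) Let $H$ be the binary entropy, $0<s<d$ and $x=s/d$. Then $\binom{d}{s}\geq2^{dH(x)}/\sqrt{8dx(1-x)}$ \cite[Ch.~10, Lemma 7]{MS}. Also $H(x)\geq4x(1-x)$.

\section{Known Schemes of Quantum Teleportation}

We allow the following general procedure.

\begin{description}
\item[Step 0] Alice receives an unknown state $\rho$ on $\Hs_{1}$, so the total state is $\rho\otimes\sigma$.

\item[Step 1] Alice and Bob perform local operations, with ancillas if they wish, and exchange classical messages in either direction. The whole transcript $\alpha$ takes one of $N$ values.

\item[Step 2] Bob outputs a $d$-level system $\Hs_{4}$. Everything else is discarded, including any remaining entanglement.
\end{description}

For a fixed transcript the operations of each party compose to a completely positive map. Hence every such procedure is covered by the next definition.

\begin{definition}
A protocol of size $N$ consists of positive operators $E_{\alpha}$ on $\Hs_{1}\otimes\Hs_{2}$ and completely positive maps $R_{\alpha}:M_{n}\rightarrow M_{d}$ $(\alpha=1,\dots,N)$ with $\sum_{\alpha}E_{\alpha}\otimes\widetilde{R}_{\alpha}(I)=I$, where $\widetilde{R}_{\alpha}$ is the dual map. Put
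\[
T_{\alpha}(\rho):=\tr_{12}\,(E_{\alpha}\otimes I)(\rho\otimes\sigma).
\]
The protocol is complete if $\sum_{\alpha}R_{\alpha}(T_{\alpha}(\rho))=\rho$ for all $\rho$. It is one-way if $\sum_{\alpha}E_{\alpha}=I$ and every $R_{\alpha}$ preserves the trace. The least size of a complete protocol is $N_{\min}$.
\end{definition}

In \cite{KO} one has $n=d$ and, for pure $\sigma$, $T_{\alpha}(\rho)=(fg_{\alpha})\rho(fg_{\alpha})^{\ast}$, where $f$ describes $\sigma$ and $g_{\alpha}$ describes Alice's outcome. If $\kappa_{\alpha}=(fg_{\alpha})^{\ast}(fg_{\alpha})$ is invertible, the main theorem of that paper gives a unitary key for the map $\rho\mapsto T_{\alpha}(\kappa_{\alpha}^{-1/2}\rho\kappa_{\alpha}^{-1/2})$. This map describes what Bob actually receives only when $\kappa_{\alpha}$ is a scalar. Indeed, for $n=d$ the condition $p_{1}\leq1/d$ forces maximal entanglement, so a non-maximally entangled state must have $n>d$.

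For $p_{1}\leq1/d$ one can first concentrate $\sigma$ to a maximally entangled state \cite{Nie,MK} and then apply \cite{Ben}. By Carath\'{e}odory's theorem $n$ outcomes suffice for the concentration, which gives $N_{\min}\leq nd^{2}$.

The closest earlier work is that of Gour \cite{Gour}. He gave a protocol of size $nd$ whenever there are unit vectors $v_{k}\in\C^{d}$, all of whose entries have modulus $d^{-1/2}$, with
\begin{equation}
\sum_{k}dp_{k}|v_{k}\rangle\langle v_{k}|=I.\label{phase}
\end{equation}
He noted that these exist if $d=2$ or if $p$ is balanced, but not in general. He also showed that $nd$ messages are necessary if $n<2d$ or if no entanglement remains at the end.

Chen, Shen and Zhang \cite{CSZ} lowered the Shannon entropy of the message for $d=2$ and $p_{1}=p_{2}$, still with $2n$ outcomes. The recent scheme \cite{LYG} for $d=3$, $n=4$ is probabilistic. The communication needed to convert one \emph{known} pure state into another is studied in \cite{HL,DH,CH}. We know of no earlier bounds that determine $N_{\min}$ within a constant factor for all $\sigma$.

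\section{New Scheme of Teleportation and Its Cost}

We begin with the lower bound. The first inequality in its proof is a case of the monotonicity in \cite{GG}, and the second is of the Ky Fan type used in \cite{DH}. The last two assertions are Gour's rank argument in our setting.

\begin{lemma}\label{lower}
If there is a complete protocol of size $N$, then $dp_{1}\leq1$ and $N\geq d\ell$. Moreover $N\lfloor n/d\rfloor\geq nd$, and $N\geq nd$ if every $E_{\alpha}$ has rank one.
\end{lemma}

\begin{proof}
Take a reference space $\Hs_{0}=\C^{d}$, and put $\Phi=d^{-1/2}\sum_{a}e_{a}\otimes e_{a}$ and $\Psi=\Phi_{01}\otimes\psi_{23}$. Write $R_{\alpha}(Y)=\tr_{\Ks}K_{\alpha}YK_{\alpha}^{\ast}$ with $K_{\alpha}:\Hs_{3}\rightarrow\Hs_{4}\otimes\Ks$. The operators $A_{\alpha}=I_{0}\otimes E_{\alpha}^{1/2}\otimes K_{\alpha}$ satisfy $\sum_{\alpha}A_{\alpha}^{\ast}A_{\alpha}=I$. By completeness, the marginals of the vectors $A_{\alpha}\Psi$ on $\Hs_{0}\otimes\Hs_{4}$ add up to the pure state $|\Phi\rangle\langle\Phi|$. Hence
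\[
A_{\alpha}\Psi=\Phi_{04}\otimes\xi_{\alpha},\qquad\xi_{\alpha}\in(\Hs_{1}\otimes\Hs_{2})\otimes\Ks .
\]
Let $s_{\alpha}$ be the largest Schmidt weight of $\xi_{\alpha}$, and let $s=\sum_{\alpha}s_{\alpha}$. The largest Schmidt weight of $A_{\alpha}\Psi$ is $s_{\alpha}/d$ for the cut $012|4\Ks$, and it is $s_{\alpha}$ for the cut $12|04\Ks$.

Put $\varphi=\Phi_{01}\otimes e_{1}\otimes e_{1}$. Each $A_{\alpha}\varphi$ is a product vector for the first cut. By (F1) and the Cauchy--Schwarz inequality,
\[
\sqrt{p_{1}}=\sum_{\alpha}\langle A_{\alpha}\varphi,A_{\alpha}\Psi\rangle\leq\sum_{\alpha}\Vert A_{\alpha}\varphi\Vert\sqrt{s_{\alpha}/d}\leq\sqrt{s/d}.
\]

Next let $\eta_{\alpha}$ be a leading term in the Schmidt decomposition of $A_{\alpha}\Psi$ for the second cut, so that $\Vert\eta_{\alpha}\Vert^{2}=\langle\eta_{\alpha},A_{\alpha}\Psi\rangle=s_{\alpha}$. The vector $\chi=\sum_{\alpha}A_{\alpha}^{\ast}\eta_{\alpha}$ satisfies $\langle\chi,\Psi\rangle=s$. It also satisfies $\Vert\chi\Vert^{2}\leq s$, because $(\eta_{\alpha})\mapsto\chi$ is the adjoint of an isometry. For the cut $12|03$, the vector $\chi$ is a sum of $N$ product vectors, and $\Psi$ has the Schmidt weights $p_{k}/d$, each repeated $d$ times. So (F1) gives $s^{2}\leq sP(N/d)$. Altogether
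\[
dp_{1}\leq s\leq P(N/d)\leq1,
\]
which proves the first assertion.

Finally let $r_{\alpha}$ be the Schmidt rank of $\xi_{\alpha}$. The first cut gives $dr_{\alpha}\leq n$, and clearly $r_{\alpha}\leq\operatorname{rank}E_{\alpha}$. The identity $\Psi=\sum_{\alpha}A_{\alpha}^{\ast}A_{\alpha}\Psi$, read for the cut $12|03$, gives $nd\leq\sum_{\alpha}r_{\alpha}$.
\end{proof}

We turn to the construction. It uses the operators $f$ and $g$ of \cite{KO}, now with rectangular $g$, chosen so that every $\kappa$ is a scalar. Bob's operation is the usual recovery of a reversible map (cf.\ \cite{NC}).

\begin{lemma}\label{protocol}
Let $V_{\alpha i}:\C^{d}\rightarrow\C^{n}$, where $\alpha=1,\dots,N$ and $i$ runs over a finite set depending on $\alpha$, satisfy
\[
V_{\alpha i}^{\ast}V_{\alpha j}=\delta_{ij}q_{\alpha i}I\quad(q_{\alpha i}>0),\qquad\sum_{\alpha,i}V_{\alpha i}XV_{\alpha i}^{\ast}=(\tr X)\diag(p).
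\]
Then there is a complete one-way protocol of size $N$. If there is only one $i$ for each $\alpha$, then every $E_{\alpha}$ has rank one and Bob needs only a unitary key.
\end{lemma}

\begin{proof}
Put $f=\diag(p)^{1/2}$, $g_{\alpha i}=f^{-1}V_{\alpha i}$ and
\[
\widehat{g}_{\alpha i}=\sum_{a,k}\overline{(g_{\alpha i})_{ka}}\;e_{a}\otimes e_{k},\qquad E_{\alpha}=\sum_{i}|\widehat{g}_{\alpha i}\rangle\langle\widehat{g}_{\alpha i}| .
\]
We have $\sum_{\alpha,i}g_{\alpha i}Xg_{\alpha i}^{\ast}=(\tr X)I$, which in matrix entries says that $\sum_{\alpha}E_{\alpha}=I$. For $x\in\Hs_{1}$ we have $(\langle\widehat{g}_{\alpha i}|\otimes I)(x\otimes\psi)=fg_{\alpha i}x$, so $T_{\alpha}(\rho)=\sum_{i}V_{\alpha i}\rho V_{\alpha i}^{\ast}$.

For fixed $\alpha$ the isometries $W_{\alpha i}=q_{\alpha i}^{-1/2}V_{\alpha i}$ have orthogonal ranges. Let $\Pi_{\alpha}$ project onto their sum. The map
\[
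R_{\alpha}(Y)=\sum_{i}W_{\alpha i}^{\ast}YW_{\alpha i}+\tr\big((I-\Pi_{\alpha})Y\big)\,I/d
\]
is completely positive and trace preserving, and $R_{\alpha}(T_{\alpha}(\rho))=\sum_{i}q_{\alpha i}\rho$. Taking traces in the hypothesis gives $\sum_{\alpha,i}q_{\alpha i}=1$. For the last claim, extend the single isometry $W_{\alpha}$ to a unitary operator on $\C^{n}$.
\end{proof}

We therefore have to estimate $c(w)$. The first tool is averaging over phases. Part (b) below is the balanced case of Gour's protocol. For a scaled isometry $V$ put
\[
\Delta_{V}(X):=\sum_{k,a}|V_{ka}|^{2}X_{aa}\,e_{kk}.
\]

\begin{lemma}\label{phases}
(a) Let $V$ be a scaled isometry with $\nu$ nonzero rows, each having at most two nonzero entries. Suppose the columns can be given signs so that two nonzero entries of one row always lie in columns of opposite sign. Then $\Delta_{V}$ is a sum of $2\nu$ maps $X\mapsto V'XV'^{\ast}$ with scaled isometries $V'$.

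(b) If $w$ is balanced, then $c(w)\leq d\,\nu(w)$.
\end{lemma}

\begin{proof}
(a) Let $Z$ be a diagonal unitary carrying the $\nu$ distinct $\nu$-th roots of unity on the nonzero rows of $V$. Then $\nu^{-1}\sum_{j=1}^{\nu}Z^{j}VXV^{\ast}Z^{-j}$ is the diagonal part of $VXV^{\ast}$. Let $S$ be the diagonal matrix of signs. Averaging also over $V$ and $VS$ removes the terms containing $X_{ab}$ with $a\neq b$.

(b) Label the classes by $\Z_{d}$. For $h\in\Z_{d}$ let $V_{ka}^{(h)}=\sqrt{w_{k}}$ if $k$ is in class $a+h$, and $0$ otherwise. These are scaled isometries with $\sum_{h}\Delta_{V^{(h)}}(X)=(\tr X)\diag(w)$. No row has two nonzero entries, so $S$ is not needed and each $\Delta_{V^{(h)}}$ takes $\nu(w)$ terms.
\end{proof}

For an unbalanced $w$ we shall move weight between columns along a sparse expanding graph. Its existence follows from a counting argument of the kind introduced by Pinsker \cite{Pin}. We give the details because we need it for every $d$.

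\begin{lemma}\label{graph}
There are permutations $\pi_{1},\dots,\pi_{4}$ of $\Z_{d}$ such that, for every $S\subset\Z_{d}$, at least $|S|(d-|S|)/d$ of the $4d$ arcs $\pi_{j}(b)\rightarrow\pi_{j}(b+1)$ $(1\leq j\leq4,\ b\in\Z_{d})$ leave $S$.
\end{lemma}

\begin{proof}
Choose the $\pi_{j}$ independently and uniformly. As many arcs enter $S$ as leave it, so we may assume $1\leq s:=|S|\leq d/2$. Put $s'=d-s$, $\beta=ss'/d^{2}$ and $\mu=d\beta$, so that $s/2\leq\mu<s$. Let $X_{j}\geq1$ count the arcs of $\pi_{j}$ leaving $S$. Call $S$ bad if $\sum_{j}X_{j}<\mu$. This requires $s\geq5$.

The variable $X_{j}$ is the number of cyclic runs of the random $s$-set $\pi_{j}^{-1}(S)$. The number of $s$-sets with $r$ runs is
\[
\frac{d}{r}\binom{s-1}{r-1}\binom{s'-1}{r-1}=\frac{r}{\mu}\binom{s}{r}\binom{s'}{r}.
\]
Put $u=s'/(4d)$, $v=s/(4d)$ and $z=uv=\beta/16$. Then
\[
\sum_{r}\binom{s}{r}\binom{s'}{r}z^{r}\leq(1+u)^{s}(1+v)^{s'}\leq e^{\mu/2}.
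\]
If $r_{1}+\dots+r_{4}<\mu$, then $\prod_{j}(r_{j}/\mu)\leq4^{-4}$ and $1\leq z^{r_{1}+\dots+r_{4}-\mu}$. Hence the expected number of bad sets of size $s$ is at most
\[
4^{-4}\,(16e^{2}/\beta)^{\mu}\binom{d}{s}^{-3}.
\]
By (F3), $\binom{d}{s}\geq B/\sqrt{8\mu}$ with $B=(d/s)^{s}(d/s')^{s'}\geq16^{\mu}$. Also $B\geq\beta^{-\mu}$, since $s,s'\geq\mu$. Thus $B^{3}\geq\beta^{-\mu}16^{2\mu}$, and the expectation is at most
\[
4^{-4}(8\mu)^{3/2}(e^{2}/16)^{\mu}\leq4^{-4}(8\mu)^{3/2}e^{-3\mu/4}.
\]
The right side decreases for $\mu\geq2$, so we may replace $\mu$ by $s/2$. The sum over $s\geq5$ is then at most
\[
4^{-4}\int_{0}^{\infty}(4s)^{3/2}e^{-3s/8}\,ds=\frac{\Gamma(5/2)}{32}\Big(\frac{8}{3}\Big)^{5/2}<\frac{1}{2}.
\]
So some choice of the permutations has no bad set.
\end{proof}

The next lemma is the main step. It starts from McNaughton's wrap-around rule in scheduling \cite{McN}, which spreads each $w_{k}$ almost evenly over the $d$ columns. The remaining errors are then cancelled exactly by plane rotations.

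\begin{lemma}\label{core}
If $w$ is admissible and $\nu(w)\leq2d$, then $c(w)\leq46d^{2}$.
\end{lemma}

\begin{proof}
After deleting zeros, reordering and scaling, we may assume $n\leq2d$, $1\geq w_{1}\geq\dots\geq w_{n}>0$ and $\sum_{k}w_{k}=d$. We construct a piecewise constant family of isometries $V(t)$, $0\leq t<1$, with
\begin{equation}
\int_{0}^{1}|V(t)_{ka}|^{2}\,dt=\frac{w_{k}}{d}\qquad\text{for all }k,a.\label{even}
\end{equation}

\emph{(i) Subdivision.} Put $x_{k}=w_{1}+\dots+w_{k}$ and $x_{0}=0$. The intervals $I_{k}=[x_{k-1},x_{k})$ partition $[0,d)$. Let $m\geq0$ be the number of indices with $w_{k}>15/16$. Call $k$ \emph{long} if $k\leq m$ and \emph{short} otherwise.

Divide $[0,1)$ into $16$ equal half-open \emph{periods}. Give the first eight the eight labels $(j,\varepsilon)\in\{1,2,3,4\}\times\{0,1\}$, and give $Q+\frac{1}{2}$ the same label as $Q$. Make one further cut at the fractional part of $x_{m}$. This leaves at most $17$ intervals, called \emph{blocks}, each carrying the label of its period. Divide each block $J$ into $d$ equal \emph{slots}, numbered by $h\in\Z_{d}$. If $t$ lies in slot $h$ of a block labelled $(j,\varepsilon)$, put
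\[
\gamma(i,t)=\pi_{j}(i+h)\qquad(i=0,\dots,d-1),
\]
with $\pi_{j}$ from Lemma \ref{graph}. For fixed $t$ this is a bijection onto $\Z_{d}$. For fixed $i$ and $J$, it takes each value on a subset of $J$ of length $|J|/d$.

\emph{(ii) A first family.} Each interval $i+J$ is contained in $[0,x_{m})$ or in $[x_{m},d)$. Let $t\in J$. In the first case put $u_{i}(t)=e_{k}$, where $i+t\in I_{k}$. In the second case put
\[
u_{i}(t)=\sum_{k>m}\Big(\frac{|I_{k}\cap(i+J)|}{|J|}\Big)^{1/2}e_{k}.
\]
For fixed $t$ these $d$ unit vectors have disjoint supports. A long index cannot occur twice because $|I_{k}|\leq1$. A short index cannot occur twice because $|I_{k}|\leq15/16$, while the intervals $i+J$ are at distance at least $15/16$ from each other. So $U(t)e_{\gamma(i,t)}=u_{i}(t)$ defines an isometry. By the last sentence of (i), it satisfies (\ref{even}) for every short $k$.

For $0\leq k\leq m$ and $a\in\Z_{d}$ put
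\[
\delta_{k}(a)=\sum_{i}\big|\{t\in[0,1):i+t<x_{k},\ \gamma(i,t)=a\}\big|-\frac{x_{k}}{d}.
\]
Then for long $k$
\begin{equation}
\int_{0}^{1}|U(t)_{ka}|^{2}\,dt=\frac{w_{k}}{d}+\delta_{k}(a)-\delta_{k-1}(a).\label{error}
\end{equation}
An interval $i+J$ contained in $[0,x_{k})$ contributes equally to all $a$. Hence $\delta_{0}=\delta_{m}=0$. In general at most one interval $i+J$ is cut by $x_{k}$. If $y(a)\in[0,1/(16d)]$ is its contribution, then $\delta_{k}(a)=y(a)-d^{-1}\sum_{b}y(b)$. Therefore $\sum_{a}\delta_{k}(a)=0$ and
\[
16d\sum_{a\in S}\delta_{k}(a)\leq16d\Big(1-\frac{|S|}{d}\Big)\sum_{a\in S}y(a)\leq\frac{|S|(d-|S|)}{d}.
\]
By Lemma \ref{graph} and (F2) there are numbers $\theta_{k}(j,b)\in[0,1]$, attached to the arcs $\pi_{j}(b)\rightarrow\pi_{j}(b+1)$, whose outflow minus inflow at $a$ is $16d\,\delta_{k}(a)$.

\emph{(iii) Correction.} Fix $1\leq k<m$ and $j$. The two periods labelled $(j,k\bmod2)$ are at distance $7/16$ on the circle $\mathbb{R}/\Z$. So we can choose one of them, $Q=Q_{kj}$, that misses the arc $[x_{k}-\frac{1}{16},x_{k}+\frac{1}{16}]$. As $k$ and $k+1$ are long, there is an integer $i$ with
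\[
i+Q\subset(x_{k}-\tfrac{15}{16},x_{k}-\tfrac{1}{16})\subset I_{k},\qquad i+1+Q\subset(x_{k}+\tfrac{1}{16},x_{k}+\tfrac{15}{16})\subset I_{k+1}.
\]
Let $t\in Q$ lie in a slot numbered $h$, and put $b=i+h\in\Z_{d}$. The columns $\pi_{j}(b)$ and $\pi_{j}(b+1)$ of $U(t)$ are then $e_{k}$ and $e_{k+1}$. Multiply $U(t)$ on the left by a rotation of the plane spanned by $e_{k},e_{k+1}$, through an angle whose squared sine is $\theta_{k}(j,b)$.

Do this for all $k$ and $j$, and call the result $V(t)$. The indices $k$ used in one period have the same parity. Hence the rotations applied at one time involve disjoint pairs of rows and disjoint pairs of columns. In particular $V(t)$ is an isometry satisfying the hypothesis of Lemma \ref{phases}(a).

Each value of $b$ occurs in $Q_{kj}$ for a total time $1/(16d)$. In the integral of row $k$, the rotation therefore moves the amount $\theta_{k}(j,b)/(16d)$ from column $\pi_{j}(b)$ to column $\pi_{j}(b+1)$. In row $k+1$ it moves the same amount in the opposite direction. Summing over $j$ and $b$, the rotations belonging to $k$ add $-\delta_{k}$ to row $k$ and $+\delta_{k}$ to row $k+1$. Together with (\ref{error}) and $\delta_{0}=\delta_{m}=0$, this proves (\ref{even}).

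\emph{(iv) Counting.} By (\ref{even}),
\[
\int_{0}^{1}\Delta_{V(t)}(X)\,dt=(\tr X)\diag(w)/d .
\]
Let $n_{J}\leq n$ be the number of $k$ for which $I_{k}$ meets $J+\Z$. For $t\in J$ the matrix $V(t)$ has at most $n_{J}$ nonzero rows. The common refinement of the partitions $\{i+J\}$ and $\{I_{k}\}$ of $[0,d)$ has at most $17d+n$ intervals, so $\sum_{J}n_{J}\leq19d$.

Inside a slot, $V(t)$ can change only at the fractional part of some $x_{k}$. So $J$ splits into at most $d+b_{J}$ intervals on which $V(t)$ is constant, where $\sum_{J}b_{J}\leq n$. Applying Lemma \ref{phases}(a) on each of them gives
\[
c(w)\leq\sum_{J}2n_{J}(d+b_{J})\leq38d^{2}+2n^{2}\leq46d^{2}.\qedhere
\]
\end{proof}

A greedy packing reduces every admissible vector to the two cases already treated.

\begin{lemma}\label{general}
If $w$ is admissible, then $c(w)\leq d\,\nu(w)+46d^{2}$.
\end{lemma}

\begin{proof}
Assume again $1\geq w_{1}\geq\dots\geq w_{n}>0$ and $\sum_{k}w_{k}=d$, so that $n\geq d$. Take $d$ bins, and put the index $i$ into bin $i$ for $i=1,\dots,d$. The load of a bin is the sum of the $w_{k}$ in it. Go through $k=n,n-1,\dots,d+1$, putting $k$ into any bin whose load then stays at most $1$, and stop at the first index $j$ that fits nowhere. If there is no such index, all loads equal $1$ and Lemma \ref{phases}(b) applies.

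Otherwise the loads satisfy $1-w_{j}<\lambda_{i}\leq1$. Hence
\[
(j-d)w_{j}\leq\sum_{k=d+1}^{j}w_{k}=d-\sum_{i}\lambda_{i}<dw_{j},
\]
and $j<2d$. Put $s=w_{d+1}$ and define
\[
w_{i}'=\lambda_{i}-1+s\quad(i\leq d),\qquad w_{k}'=w_{k}\quad(d<k\leq j),\qquad w_{k}'=0\quad(k>j).
\]
For $i\leq d$ we have $0<w_{i}'\leq s\leq w_{i}$. All entries of $w'$ are at most $s$ and their sum is $ds$. So $w'$ is admissible, and $c(w')\leq46d^{2}$ by Lemma \ref{core}. The vector $w-w'$ is nonnegative, vanishes outside the bins, and has sum $1-s$ on each bin. It is therefore balanced, and $c(w-w')\leq dn$.
\end{proof}

It remains to replace the Schmidt rank by $\ell$. This is possible because, in Lemma \ref{protocol}, isometries with orthogonal ranges can share one message.

\begin{lemma}\label{tail}
If $dp_{1}\leq1$, there is a complete one-way protocol of size at most $d\lceil\ell\rceil+49d^{2}$.
\end{lemma}

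\begin{proof}
Put $L=\lceil\ell\rceil$, $p_{k}=0$ for $k>n$, and $D_{i}=\{L+id+1,\dots,L+(i+1)d\}$. Let $r\geq0$ be the least integer with $n\leq L+(r+1)d$. We subtract vectors $w^{(r)},\dots,w^{(1)}$ from $p$, in this order.

Suppose that what remains on $D_{i}$ is $y_{k}\in[0,p_{k}]$, and that all lower indices are untouched. Let $y^{\ast}=\max_{k\in D_{i}}y_{k}$ and put
\[
w_{k}^{(i)}=y_{k},\qquad w_{k-d}^{(i)}=y^{\ast}-y_{k}\qquad(k\in D_{i}),
\]
all other entries being zero. Since $y^{\ast}\leq\min_{k\in D_{i-1}}p_{k}$, the subtraction leaves zero on $D_{i}$ and a nonnegative remainder on $D_{i-1}$. The vector $w^{(i)}$ is supported in $D_{i-1}\cup D_{i}$ and is balanced, with classes $\{k-d,k\}$. So $c(w^{(i)})\leq2d^{2}$.

The final remainder $w^{(0)}$ is supported in $\{1,\dots,L+d\}$, satisfies $0\leq w^{(0)}\leq p$, and agrees with $p$ on the first $L$ indices. Its sum is at least $P(L)\geq dp_{1}$, so it is admissible. Lemma \ref{general} gives $c(w^{(0)})\leq dL+47d^{2}$.

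Choose a shortest decomposition (\ref{dec}) for each $w^{(i)}$. The vectors $w^{(i)}$ with even $i$ have disjoint supports. Hence the $\alpha$-th operators of their decompositions, where these exist, have orthogonal ranges, and we assign them to one message. This takes at most $dL+47d^{2}$ messages. In the same way the odd $i$ take at most $2d^{2}$ further messages. Since $\sum_{i}w^{(i)}=p$, Lemma \ref{protocol} applies.
\end{proof}

Lemmas \ref{lower} and \ref{tail}, with $\ell\geq d$, give part (a) of the following theorem. Lemmas \ref{lower}, \ref{protocol} and \ref{general} give part (b).

\begin{theorem}\label{main}
Let $\sigma$ be a pure state with Schmidt weights $p_{1}\geq\dots\geq p_{n}>0$, and assume the necessary condition $p_{1}\leq1/d$.

(a) The least size of a complete protocol satisfies
\[
d\ell\leq N_{\min}\leq d\ell+50d^{2},
\]
and the upper bound is achieved by a one-way protocol. In particular
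\[
\log(d\ell)\leq\log N_{\min}<\log(d\ell)+6 .
\]

(b) Complete teleportation is achieved by a single rank-one measurement of Alice with at most $nd+46d^{2}$ outcomes, followed by a unitary key of Bob. Every protocol of this form has at least $nd$ outcomes.
\end{theorem}

Thus two-way communication saves less than six bits, and $N_{\min}/(d\ell)\rightarrow1$ as $\ell/d\rightarrow\infty$.

\begin{remark}
The constants have not been optimized, and for small $n$ and $d$ the earlier bounds can be smaller. Alice's measurement is a positive operator valued measure, so she may need an ancilla. We do not decide whether exactly $nd$ outcomes always suffice in (b).
\end{remark}

\section{Examples}

(1) \emph{One extra level.} Let $n=d+1$ and $p_{1}<1/d$. Lemmas \ref{lower}, \ref{protocol} and \ref{core} give $d^{2}+d\leq N_{\min}\leq46d^{2}$. Suppose instead that Alice first concentrates $\sigma$ by a measurement with $r$ outcomes. Then $d\diag(p)$ is a convex combination of $r$ projections of rank $d$, so the invertible matrix $I-d\diag(p)$ has rank at most $r$. Concentrating and then teleporting therefore takes at least $(d+1)d^{2}$ messages.

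Gour's protocol does not cover all these states. Let $d\geq3$ be odd, and consider first
\[
p^{0}=\Big(\frac{1}{d},\dots,\frac{1}{d},\frac{2}{3d},\frac{2}{3d},\frac{2}{3d}\Big)\in\mathbb{R}^{d+1}.
\]
If (\ref{phase}) held, the Gram matrix of the vectors $\sqrt{dp_{k}^{0}}\,v_{k}$ would be a projection $I-|y\rangle\langle y|$ with $|y_{k}|^{2}=1-dp_{k}^{0}$. After changing the phases of the $v_{k}$ we may take $y=(0,\dots,0,1,1,1)/\sqrt{3}$. Then
\[
v_{d-1}+v_{d}+v_{d+1}=0,\qquad\langle v_{d},v_{d+1}\rangle=-\tfrac{1}{2}.
\]
By the first equation, each entry of $v_{d+1}$ is $e^{\pm2\pi i/3}$ times the corresponding entry of $v_{d}$. By the second, the two signs occur equally often, which is impossible for odd $d$.

By compactness, the set of $p$ for which (\ref{phase}) is solvable is closed. So it also misses all $p$ near $p^{0}$ with $p_{1}<1/d$. For these states the present scheme lowers the cost from more than $3\log d$ bits to less than $2\log d+6$ bits.

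(2) \emph{The order of the error term.} For $n=2d-1$ equal weights we have $\ell=d$, while Lemma \ref{lower} gives $N_{\min}\geq nd=d\ell+d^{2}-d$. Hence $50d^{2}$ cannot be replaced by $o(d^{2})$ in Theorem \ref{main}(a).

(3) \emph{Truncated squeezed states.} Let $p_{k}$ be proportional to $\lambda^{k-1}$ $(k\leq n)$, where $1-1/d<\lambda<1$. Then $P(k)/p_{1}=(1-\lambda^{k})/(1-\lambda)$. Put
\[
L=\Big\lceil\frac{\log(1-d(1-\lambda))}{\log\lambda}\Big\rceil .
\]
For every $n\geq L$ we have $dp_{1}\leq1$ and $\lceil\ell\rceil=L$. So $dL+49d^{2}$ messages suffice however large $n$ is, whereas a rank-one measurement needs at least $nd$.

(4) \emph{Many copies.} Let the resource be $\sigma^{\otimes m}$ and let $d=\lceil2^{mR}\rceil$, where $0<R<-\log p_{1}$. Put $\tau=-\log p_{1}-R$. For a probability vector $q$, let $F(q)=\sum_{k}q_{k}\log(p_{1}/p_{k})$ and let $D(q\Vert p)$ be the relative entropy. The optimal communication rate for complete teleportation of $R$ qubits per copy is
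\begin{equation}
\lim_{m\rightarrow\infty}\frac{1}{m}\log N_{\min}=2R+\min\{F(q):D(q\Vert p)\leq\tau\}.\label{rate}
\end{equation}

To prove this we use the method of types \cite[Ch.~11]{CT}. There are at most $(m+1)^{n}$ types. The Schmidt weights of type $q$ all equal $p_{1}^{m}2^{-mF(q)}$, and their sum lies between $(m+1)^{-n}2^{-mD(q\Vert p)}$ and $2^{-mD(q\Vert p)}$. Note also that $dp_{1}^{m}=2^{-m\tau+o(1)}$.

If $D(q\Vert p)<\tau$, take types $q^{(m)}\rightarrow q$. For large $m$ the weights of type $q^{(m)}$ add up to more than $dp_{1}^{m}$, so $\ell\leq d\,2^{mF(q^{(m)})}$. A vector with $D(q\Vert p)=\tau$ is a limit of such vectors, as one sees by mixing it with $p$.

Conversely, among the $\lceil\ell\rceil$ largest weights, those of some type $q^{(m)}$ add up to at least $(m+1)^{-n}dp_{1}^{m}$. Then $D(q^{(m)}\Vert p)\leq\tau+o(1)$ and $\lceil\ell\rceil\geq(m+1)^{-n}d\,2^{mF(q^{(m)})}$. By compactness and continuity, $m^{-1}\log\ell$ tends to $R$ plus the minimum in (\ref{rate}). Theorem \ref{main}(a) now gives (\ref{rate}).

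\begin{thebibliography}{99}
\bibitem{Ben} C.~H. Bennett, G. Brassard, C. Cr\'{e}peau, R. Jozsa, A. Peres and W.~K. Wootters, Teleporting an unknown quantum state via dual classical and Einstein-Podolsky-Rosen channels, Phys. Rev. Lett. \textbf{70}, 1895 (1993).

\bibitem{KO} A. Kossakowski and M. Ohya, New scheme of quantum teleportation, arXiv:quant-ph/0508067.

\bibitem{Nie} M.~A. Nielsen, Conditions for a class of entanglement transformations, Phys. Rev. Lett. \textbf{83}, 436 (1999).

\bibitem{MK} F. Morikoshi and M. Koashi, Deterministic entanglement concentration, Phys. Rev. A \textbf{64}, 022316 (2001).

\bibitem{Gour} G. Gour, Faithful teleportation with partially entangled states, Phys. Rev. A \textbf{70}, 042301 (2004); arXiv:quant-ph/0402133.

\bibitem{Gale} D. Gale, A theorem on flows in networks, Pacific J. Math. \textbf{7}, 1073 (1957).

\bibitem{MS} F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The Theory of Error-Correcting Codes}, North-Holland (1977).

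\bibitem{CSZ} X. Chen, Y. Shen and F.-L. Zhang, Perfect teleportation with a partially entangled quantum channel, Phys. Rev. A \textbf{106}, 032430 (2022).

\bibitem{LYG} X.-X. Li, F.-L. Yan and T. Gao, Teleporting an unknown qutrit state via a 2-qudit entangled channel, arXiv:2603.18679.

\bibitem{HL} A.~W. Harrow and H.-K. Lo, A tight lower bound on the classical communication cost of entanglement dilution, arXiv:quant-ph/0204096.

\bibitem{DH} S. Daftuar and P. Hayden, Quantum state transformations and the Schubert calculus, arXiv:quant-ph/0410052.

\bibitem{CH} M. Coudron and A.~W. Harrow, Universality of EPR pairs in entanglement-assisted communication complexity, and the communication cost of state conversion, arXiv:1902.07699.

\bibitem{GG} V. Gheorghiu and R.~B. Griffiths, Separable operations on pure states, arXiv:0807.2360.

\bibitem{NC} M.~A. Nielsen and C.~M. Caves, Reversible quantum operations and their application to teleportation, arXiv:quant-ph/9608001.

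\bibitem{Pin} M.~S. Pinsker, On the complexity of a concentrator, Proc. 7th International Teletraffic Congress (1973).

\bibitem{McN} R. McNaughton, Scheduling with deadlines and loss functions, Management Science \textbf{6}, 1 (1959).

\bibitem{CT} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley (2006).
\end{thebibliography}
\end{document}
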